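\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bC}{{\bf C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dv}{{\rm div}}

\title{Zeros of partial Goss zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The zeros of the characteristic $p$ zeta function of Goss \cite{Goss}
are distributed with a regularity that was first detected by Wan
\cite{Wan}. He showed that, for the ring $\F_p[t]$ and for any fixed
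$p$-adic exponent, no two zeros have the same absolute value, so that
all of them are simple and lie on the ``real line'' $\F_p((1/t))$.
Diaz-Vargas \cite{DV} gave a short proof based on Carlitz's expansion
of power sums, and Sheats \cite{Sheats} extended the result to
$\F_q[t]$. These results led Goss \cite{GossRH} to conjecture, as an
analog of the Riemann hypothesis, that for a general curve the same
property holds with finitely many exceptions. The conjecture has to be
corrected when the point at infinity is not rational (see
\cite{KMU}), and we only consider here the case of a rational point.
In positive genus, B\"ockle \cite{Bockle} computed the Newton polygons
for a supersingular elliptic curve over $\F_2$ of class number one,
and Qiu \cite{Qiu} treated other rings of class number one. More
recently, Kramer-Miller and Upton \cite{KMU} proved the conjecture for
all ordinary curves. Non-ordinary curves with a nontrivial class group
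lie outside the scope of these results.

\smallskip

This paper has two aims. The first is to prove the Riemann hypothesis,
at every exponent, for the partial zeta function of every ideal class
on an arbitrary curve over a prime field. This includes the zeta
function obtained by summing over monic elements, studied by Thakur
\cite{Thakur}. The second is to examine what happens when the classes
are added up. We obtain Goss's conjecture at every exponent for a class
of curves that need not be ordinary, and we exhibit a curve on which
the cancellation between the classes is unbounded for uncountably many
exponents.

We do not settle Goss's conjecture for the full zeta function of an
arbitrary non-ordinary curve. Over a prime field, our results show
that the cancellation between ideal classes is the only obstacle.

\medskip

The paper is organized as follows. In Section 2, after recalling the
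definitions, we attach to an ideal class $\fc$ the sequence
$e_0<e_1<\cdots$ of the degrees of its integral ideals. We prove in
Theorem \ref{partialRH} that the Newton slopes of the partial zeta
function of $\fc$ are those of the affine line, and that the $i$-th
slope has multiplicity $e_i-e_{i-1}$. In particular, on a curve of
genus $g$ at most $2g$ zeros are exceptional, and the zeros generate
an extension of degree at most $(g+1)!$. The proof is elementary: it
consists in carrying out the argument of Diaz-Vargas in a basis
adapted to the Riemann--Roch filtration. The double slope found by
B\"ockle is explained in this way by a Weierstrass gap.

\smallskip

In Section 3, we turn to the full zeta function. Classes of $p$-power
order give rise to inseparable values of the exponentiation of ideals,
and we use this fact to rule out cancellation. Theorem \ref{fullRH}
proves the conjecture, at every exponent, when the $p$-Sylow subgroup
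of the class group is cyclic and either has index less than $p$ or
satisfies a counting condition that is weaker than ordinarity.

\smallskip

In Section 4, we consider the elliptic curve $Y^2+Y=X^3$ over $\F_4$.
We show that the contributions of its nine classes to the top
coefficient of the zeta function cancel exactly, for integer exponents
with arbitrarily large digit sum. We deduce in Theorem \ref{cantor}
the Newton polygon on a Cantor set of exponents. There the leading
terms of the partial zeta functions disappear altogether, and the
Riemann hypothesis holds nonetheless.

\medskip

\subsection{Notation}\hfill\medskip

The following conventions are in force in all sections.

\begin{itemize}

\item $C$ is a smooth, projective, geometrically connected curve of
genus $g$ over a finite field $\F_q$ of characteristic $p$, with
function field $\K$.

\item $\infty\in C(\F_q)$ is a rational point and $\bA$ is the
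coordinate ring of $C\smallsetminus\{\infty\}$. Its class group
$\Pic(\bA)$ has finite order $h$.

\item $\K_\infty=\F_q((\pi))$ is the completion of $\K$ at $\infty$,
with a fixed uniformizer $\pi$, and $\bC_\infty$ is the completion of
an algebraic closure of $\K_\infty$. The valuation $v$ on $\bC_\infty$
is normalized by $v(\pi)=1$.

\item A $1$-unit is an element $z\in\bC_\infty$ with $v(z-1)>0$. The
$1$-units form a uniquely divisible $\Z_p$-module.

\item For $a\in\K_\infty^*$ we put $\deg a=-v(a)$. We call $a$ monic
if $\langle a\rangle=\pi^{\deg a}a$ is a $1$-unit.

\item For $u,y\in\Z_p$ we write $u\preceq y$ if each base $p$ digit of
$u$ is at most the corresponding digit of $y$. The sum of the digits
of $y$ is denoted by $\ell(y)$. It is infinite unless
$y\in\Z_{\geq0}$.

\end{itemize}

\section{Partial zeta functions}

We first recall the definition of the zeta function, for which we
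refer to \cite{Goss}, \S 8.2. If $I$ is a nonzero fractional ideal of
$\bA$ and $a$ is the monic generator of $I^h$, one denotes by
$\langle I\rangle$ the unique $1$-unit whose $h$-th power is
$\langle a\rangle$. This defines a homomorphism on fractional ideals,
with $\langle a\bA\rangle=\langle a\rangle$ for monic $a$. Its values
generate a finite, purely inseparable extension $\K_\infty'$ of
$\K_\infty$. For $y\in\Z_p$ we set
\begin{equation}\label{zeta}
Z(x,y)=\sum_{d\geq0}S_d(y)\,x^d,\qquad
S_d(y)=\sum_{I\subset\bA,\ \deg I=d}\langle I\rangle^y .
\end{equation}
This is the value of the Goss zeta function at the point
$(x^{-1},-y)$ of $\bC_\infty^*\times\Z_p$. For a class
$\fc\in\Pic(\bA)$, we denote by $Z_\fc(x,y)$ and $S_{\fc,d}(y)$ the
same sums restricted to the ideals in $\fc$.

\begin{defn}\label{defRH}
An entire power series over a finite extension of $\K_\infty$
satisfies the Riemann hypothesis if all but finitely many segments of
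its Newton polygon have horizontal length one.
\end{defn}

A segment of slope $\lambda$ and length $w$ corresponds to a
polynomial factor of degree $w$, defined over the field of
coefficients, whose roots are the zeros of valuation $-\lambda$. Thus,
under the condition of Definition \ref{defRH}, almost all zeros are
simple and lie in the field of coefficients. Goss's conjecture asserts
that $Z(x,y)$ satisfies this condition for every $y\in\Z_p$.

\medskip
\subsection{The degree sequence of a class}\hfill\medskip

Fix a class $\fc$ and a fractional ideal $\fa$ in $\fc^{-1}$. The map
$a\mapsto a\fa^{-1}$ is a bijection from the monic elements of $\fa$
to the integral ideals in $\fc$.

\begin{defn}\label{degseq}
Let $e_0<e_1<e_2<\cdots$ be the integers that occur as degrees of
integral ideals in $\fc$. The jumps of $\fc$ are the numbers
$w_i=e_i-e_{i-1}$, for $i\geq1$. The class $\fc$ is non-special if
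$e_0=g$.
\end{defn}

\begin{lem}\label{RR}
For each $i\geq 0$, choose a monic $f_i\in\fa$ such that
$I_i=f_i\fa^{-1}$ has degree $e_i$.
\begin{enumerate}
\item The integral ideals of degree $e_m$ in $\fc$ are the $q^m$
distinct ideals
$$ (f_m+c_{m-1}f_{m-1}+\cdots+c_0f_0)\,\fa^{-1},\qquad c_i\in\F_q. $$
\item One has $e_i=g+i$ for $i\geq g$. Hence $w_i=1$ for $i>g$, and
\begin{equation}\label{sumjumps}
\sum_{i\geq1}(w_i-1)=g-e_0\leq g .
\end{equation}
In particular, $\fc$ is non-special if and only if all its jumps are
equal to one.
\end{enumerate}
\end{lem}

\begin{proof}
The space $W_d=\{a\in\fa:\deg a\leq d+\deg\fa\}\cup\{0\}$ is the space
of global sections of a line bundle of degree $d$ on $C$. It is zero
for $d<0$. Since $\infty$ is rational, $W_d/W_{d-1}$ has dimension at
most one, and it is nonzero exactly when $d$ is one of the $e_i$. Thus
the $f_i$ with $e_i\leq d$ form a basis of $W_d$, which gives (1). By
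the Riemann--Roch theorem, $\dim W_d=d+1-g$ for $d\geq2g-1$. This
means that exactly $g$ of the $e_i$ are less than $2g$, and that every
integer $d\geq 2g$ occurs among them. The sum in \eqref{sumjumps} is
then $e_g-e_0-g=g-e_0$.
\end{proof}

\medskip
\subsection{Power sums}\hfill\medskip

The next statement is Carlitz's expansion (see \cite{DV},
\cite{Sheats}), written in the basis $(f_i)$. By an {\em $m$-chain} in
$y$ we mean a sequence of multiples of $q-1$
\begin{equation}\label{chain}
0=u_0<u_1<\cdots<u_m\qquad\text{with}\qquad
u_1\preceq u_2\preceq\cdots\preceq u_m\preceq y .
\end{equation}
By Lucas' theorem, the element
$$ \gamma(u)=(-1)^m\binom{y}{u_m}\prod_{i=1}^m\binom{u_i}{u_{i-1}} $$
of $\F_p$ is nonzero for every such chain.

\begin{lem}\label{expansion}
For all $m\geq0$ and $y\in\Z_p$, one has
\begin{equation}\label{carlitz}
S_{\fc,e_m}(y)=\langle I_m\rangle^y\sum_u\gamma(u)
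\prod_{i=1}^m\left(\frac{f_{i-1}}{f_i}\right)^{u_i},
\end{equation}
where $u$ runs over the $m$-chains in $y$. The term indexed by $u$ has
valuation $\sum_{i=1}^mw_iu_i$.
\end{lem}

\begin{proof}
By Lemma \ref{RR},
$$ S_{\fc,e_m}(y)=\langle I_m\rangle^y\sum_{c\in\F_q^m}
\Big(1+\sum_{i=0}^{m-1}c_i\,\frac{f_i}{f_m}\Big)^y . $$
As $v(f_i/f_m)>0$ for $i<m$, we can expand by the binomial series. If
we write the exponent of $c_{i-1}f_{i-1}/f_m$ in a monomial as
$u_i-u_{i-1}$, with $u_0=0$, then the coefficient of that monomial is
$\binom{y}{u_m}\prod_i\binom{u_i}{u_{i-1}}$. This vanishes modulo $p$
unless $u_1\preceq\cdots\preceq u_m\preceq y$. The sum
$\sum_{c\in\F_q}c^k$ equals $-1$ if $k$ is a positive multiple of
$q-1$, and it vanishes for all other $k\geq0$. Hence only the
$m$-chains contribute. Finally, one has
$$ \prod_{i=1}^m(f_{i-1}/f_m)^{u_i-u_{i-1}}
=\prod_{i=1}^m(f_{i-1}/f_i)^{u_i}, $$
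and $f_{i-1}/f_i$ is the product of $\pi^{w_i}$ and a $1$-unit.
\end{proof}

\medskip
\subsection{The Newton polygon}\label{NPsect}\hfill\medskip

From here to the end of Section 3 we assume that $q=p$. Write
$y\in\Z_p$ as a finite or infinite sum of powers of $p$ in
non-decreasing order, each power being repeated as many times as the
corresponding digit prescribes. For $i(p-1)\leq\ell(y)$, let
$T_i=T_i(y)$ be the sum of the first $i(p-1)$ terms. The $T_i$ are
strictly increasing multiples of $p-1$. For $i\geq1$ they are the
slopes found by Wan for the affine line.

\begin{thm}\label{partialRH}
Let $C$ be any curve over $\F_p$ with a rational point $\infty$, let
$\fc\in\Pic(\bA)$, and let $y\in\Z_p$.
\begin{enumerate}
\item If $m(p-1)>\ell(y)$, then $S_{\fc,e_m}(y)=0$. Otherwise
\begin{equation}\label{leading}
S_{\fc,e_m}(y)=\gamma_m\,\pi^{w_1T_1+\cdots+w_mT_m}\,\eta,
\end{equation}
where $\eta$ is a $1$-unit and $\gamma_m\in\F_p^*$ depends only on $m$
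and $y$.
\item The slopes of the Newton polygon of $x^{-e_0}Z_\fc(x,y)$ are the
numbers $T_i$ with $i\geq 1$, and $T_i$ has multiplicity $w_i$.
\item The series $Z_\fc(x,y)$ satisfies the Riemann hypothesis. More
precisely, with at most $2g$ exceptions, each of its zeros in
$\bC_\infty^*$ is simple, lies in $\K_\infty$, and is the only zero
with its absolute value. The zeros generate an extension of
$\K_\infty$ of degree at most $(g+1)!$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be an $m$-chain in $y$. Since $\ell(u_i)\equiv u_i$ modulo
$p-1$, the digit sums $\ell(u_i)$ are multiples of $p-1$, and by
\eqref{chain} they are strictly increasing. Thus
$$ i(p-1)\leq\ell(u_i)\leq\ell(y). $$
If $m(p-1)>\ell(y)$, it follows that there is no $m$-chain. Otherwise,
$T_i$ is the smallest integer $u\geq 0$ with $u\preceq y$ and
$\ell(u)\geq i(p-1)$, so that $u_i\geq T_i$ for every $i$. The
sequence $(T_i)_{i\leq m}$ is itself an $m$-chain. As all the $w_i$
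are positive, it is the only chain on which $\sum w_iu_i$ attains its
minimum. Lemma \ref{expansion} now gives (1), with
$\gamma_m=\gamma(T_0,\ldots,T_m)$.

\smallskip

The coefficients of $Z_\fc$ vanish in all degrees other than the
$e_m$. By (1), the segment joining the points of abscissae $e_{i-1}$
and $e_i$ has length $w_i$ and slope $T_i$. These slopes are strictly
increasing integers, hence the series is entire and these segments
form its Newton polygon. This proves (2).

\smallskip

The series $\langle\fa\rangle^yZ_\fc(x,y)$ has coefficients in
$\K_\infty$. Therefore the zeros of valuation $-T_i$ are the roots of
a polynomial of degree $w_i$ over $\K_\infty$. By \eqref{sumjumps},
the sum of those $w_i$ which exceed one is at most $2g$. The field
generated by the zeros has degree at most $\prod_iw_i!$. The
inequality $a!\,b!\leq(a+b-1)!$, valid for $a,b\geq1$, and
\eqref{sumjumps} bound this product by $(g+1)!$.
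\end{proof}

For the principal class of an elliptic curve the degree sequence is
$0,2,3,4,\ldots$, so that the first slope is double and all the others
are simple. When $h=1$ one has $Z=Z_\fc$, and one recovers the slopes
computed in \cite{Bockle}.

\smallskip

The special value at a negative integer $-j$ corresponds to $y=j$ and
$x=\pi^{-j}$. Thakur \cite{Thakur} discovered that Weierstrass gaps
can produce multiple zeros at these points. Theorem \ref{partialRH}
gives the following bound for this phenomenon.

\begin{cor}\label{trivial}
Let $j$ be a positive integer. If $p-1$ does not divide $j$, then
$Z_\fc(\pi^{-j},j)\neq0$. If $\ell(j)=n(p-1)$, then $Z_\fc(x,j)$
vanishes at $\pi^{-j}$ to order at most $w_n$, hence to order at most
one when $n>g$.
\end{cor}

\begin{proof}
The number of zeros of valuation $-j$ is the multiplicity of the slope
$j$. All the $T_i$ are multiples of $p-1$, and in the second case
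$j=T_n$.
\end{proof}

\section{Summing over the class group}

We keep the assumption $q=p$. If $y\in\Z_{\geq0}$, then $Z(x,y)$ is a
polynomial by Theorem \ref{partialRH}, and the condition of Definition
\ref{defRH} is empty. We suppose therefore that $\ell(y)$ is infinite,
and we set
$$ \sigma_m=T_1+\cdots+T_m,\qquad
\epsilon_\fc=\sum_{i=1}^g(w_i-1)\,T_i . $$
Notice that $\epsilon_\fc\geq0$, with equality exactly for the
non-special classes. For $m\geq g$, formula \eqref{leading} reads
\begin{equation}\label{leading2}
S_{\fc,g+m}(y)=\gamma_m\,\pi^{\sigma_m+\epsilon_\fc}\,\eta_{\fc,m},
\end{equation}
with $\eta_{\fc,m}$ a $1$-unit. Thus $S_{g+m}(y)$ has valuation
$\sigma_m$ if the number of non-special classes is prime to $p$.

This last condition says precisely that $C$ is ordinary. Indeed, by
Lemma \ref{RR}, the number of non-special classes is congruent modulo
$p$ to the number of integral ideals of degree $g$. The latter is
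congruent to the middle coefficient of the numerator of the Weil zeta
function of $C$. For a non-ordinary curve we need a way to keep some
of the classes apart.

\medskip
\subsection{Inseparable values}\hfill\medskip

Write $\Pic(\bA)=P\times H$, where $P$ is the $p$-Sylow subgroup.
Suppose that $P$ is cyclic of order $p^k$, generated by the class of
an ideal $\fb$. This is the case, for instance, whenever $C$ has
$p$-rank at most one.

\begin{lem}\label{insep}
Let $y\in\Z_p^*$ and $\theta=\langle\fb\rangle^y$.
\begin{enumerate}
\item If the class of $I$ lies in the coset $\fb^rH$, then
$\langle I\rangle^y\in\theta^r\K_\infty$.
\item There is a constant $B$ such that, for all
$a_0,\ldots,a_{p^k-1}\in\K_\infty$,
$$ v\Big(\sum_r a_r\theta^r\Big)\leq\min_r v(a_r)+B. $$
\end{enumerate}
\end{lem}

\begin{proof}
If $J=I\fb^{-r}$ has class in $H$, then $\langle J\rangle$ is a root,
of order prime to $p$, of a $1$-unit of $\K_\infty$. By Hensel's lemma
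it lies in $\K_\infty$. This proves (1).

For (2) we may assume $k\geq1$. Let $b$ be the monic generator of
$\fb^{p^k}$, so that $\theta^{p^k}=\langle b\rangle^y\in\K_\infty$.
Suppose that this element is a $p$-th power in $\K_\infty$. Since $y$
is a unit and $p$ divides $\deg b$, the same is then true of
$\langle b\rangle$ and of $b$. Hence $db=0$, and $b=c^p$ for some
$c\in\K$. This makes $\fb^{p^{k-1}}=c\bA$ principal, which is absurd.
It follows that $\theta$ has degree $p^k$ over $\K_\infty$. The
inequality now expresses the equivalence of two norms on the finite
dimensional $\K_\infty$-vector space with basis
$1,\theta,\ldots,\theta^{p^k-1}$.
\end{proof}

\medskip
\subsection{The Riemann hypothesis for the full zeta function}\hfill\medskip

\begin{thm}\label{fullRH}
Let $C$ be a curve over $\F_p$ with a rational point $\infty$, and
suppose that $P$ is cyclic. Assume one of the following conditions.
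\begin{enumerate}
\item[(a)] The order of $H$ is less than $p$.
\item[(b)] In at least one coset of $H$, the number of non-special
classes is prime to $p$.
\end{enumerate}
Then $Z(x,y)$ satisfies the Riemann hypothesis for every $y\in\Z_p$.
In particular, all but finitely many of its zeros are simple and lie
in $\K_\infty'$.
\end{thm}

\begin{proof}
We may assume that $\ell(y)$ is infinite. Since $S_d(py)=S_d(y)^p$, we
may also assume that $y\in\Z_p^*$.

Under either hypothesis there is a coset $\fb^rH$ in which the minimum
$\epsilon$ of the numbers $\epsilon_\fc$ is attained a number of times
prime to $p$. In case (a) any coset has this property, and in case (b)
the given coset has it, with $\epsilon=0$. The constant $\gamma_m$ in
\eqref{leading2} does not depend on the class. Hence
$$ v\Big(\sum_{\fc\in\fb^rH}S_{\fc,g+m}(y)\Big)=\sigma_m+\epsilon,
\qquad m\geq g. $$
By Lemma \ref{insep} (1), the decomposition of $S_{g+m}(y)$ according
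to the cosets of $H$ is its expansion in the powers of $\theta$. Lemma
\ref{insep} (2) and \eqref{leading2} then give
\begin{equation}\label{bounded}
\sigma_m\leq v(S_{g+m}(y))\leq\sigma_m+\epsilon+B,\qquad m\geq g .
\end{equation}

Put $\lambda_m=v(S_{g+m}(y))-v(S_{g+m-1}(y))$, for $m>g$. By
\eqref{bounded}, the difference $\lambda_m-T_m$ is bounded. On the
other hand, $T_{m+1}-T_m$ tends to infinity, because each power of $p$
occurs at most $p-1$ times in $y$. Thus $\lambda_m$ tends to infinity
and is strictly increasing from some index on. It follows that the
point $(d,v(S_d(y)))$ is a vertex of the Newton polygon for all
sufficiently large $d$.
\end{proof}

Ordinarity means that the sum, over all cosets, of the numbers
appearing in (b) is prime to $p$. Condition (b) asks this of just one
summand.

\begin{remk}\label{examples}
{\rm Let $C$ be a curve of genus two whose Weil zeta function has
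numerator $1-T-pT^3+p^2T^4$. It has $p$ rational points, and it is not
ordinary. Its class number is $p(p-1)$, so that Theorem \ref{fullRH}
(a) applies for any choice of $\infty$. For $p=2$, such a curve is
given by $Y^2+Y=X^3+X^{-1}+1$, which has two points over $\F_2$ and
four over $\F_4$.}
\end{remk}

\section{Cancellation between classes}

The proof of Theorem \ref{fullRH} rests on the estimate
\eqref{bounded}, which says that summing over the classes changes the
valuations by a bounded amount. We show in this section that one
cannot expect this for all curves and all exponents.

\smallskip

We take $q=4$. Let $E$ be the elliptic curve $Y^2+Y=X^3$, with origin
$O=\infty$ and $\pi=X/Y$, so that $X$ and $Y$ are monic. The group
$\Pic(\bA)\simeq E(\F_4)$ has order $9$. In particular, all the values
$\langle I\rangle$ lie in $1+\pi\F_4[[\pi]]$. We write $\oplus$ and
$\ominus$ for the group operations on $E$, and $L(D)$ for the
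Riemann--Roch space of a divisor $D$.

\medskip
\subsection{The tangent lines}\hfill\medskip

For $Q=(\alpha,\beta)\in E(\F_4)$ set $l_Q=Y+\alpha^2X+\beta^2$, and
set $l_O=1$.

\begin{lem}\label{tangent}
One has $\dv(l_Q)=3(Q)-3(O)$ for all $Q\in E(\F_4)$, and
\begin{equation}\label{cubes}
\sum_{Q\in E(\F_4)}l_Q^{\,3}=0 .
\end{equation}
\end{lem}

\begin{proof}
For $Q\neq O$, the line $l_Q=0$ passes through $Q$, and the
substitution $Y=\alpha^2X+\beta^2$ turns $Y^2+Y+X^3$ into
$(X+\alpha)^3$. This gives the divisor.

The eight functions $l_Q$ with $Q\neq O$ are the $Y+aX+b$ with
$a\in\F_4$ and $b^2+b=a^3$. For fixed $a$, and with $z=Y+aX$, the two
values of $b$ contribute
$$ (z+b)^3+(z+b+1)^3=z^2+z+a^3+1 $$
to the sum. Summing over $a$, we obtain $\sum_aa^3=1$, which cancels
$l_O^{\,3}$.
\end{proof}

For an integral ideal $I$, let $F_I$ be the monic generator of $I^3$.
The ideals of degree $d$ in the class of $Q$ correspond to the
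divisors $\dv(f)+(Q)+(d-1)(O)$, where $f$ is a monic element of
$L((Q)+(d-1)(O))$ that does not belong to $L((Q)+(d-2)(O))$. In these
terms
\begin{equation}\label{FI}
F_I=f^3\,l_Q,\qquad\text{and}\qquad
\langle I\rangle^{9u}=\pi^{9ud}\,F_I^{\,3u}\quad
\text{for }u\in\Z_{\geq0}.
\end{equation}

\medskip
\subsection{Vanishing of the top coefficient}\hfill\medskip

The key step in the following proof is a form of the classical
Frobenius--Stickelberger formula for determinants of elliptic
functions.

\begin{prop}\label{defect}
Let $u$ be a sum of $n\geq1$ distinct powers of $4$. Then $Z(x,9u)$ is
a polynomial of degree at most $n$, and it vanishes at $x=\pi^{-9u}$.
\end{prop}

\begin{proof}
Write $u=4^{i_1}+\cdots+4^{i_n}$. A function $F$ defined over $\F_4$
satisfies $F^{4^i}=F(X^{4^i},Y^{4^i})$. In view of \eqref{FI}, for the
first assertion it suffices to show that the regular function
$$ \Phi_d(P_1,\ldots,P_n)=\sum_{\deg I=d}\ \prod_{k=1}^nF_I(P_k)^3
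=\sum_{Q}\ \prod_{k=1}^nl_Q(P_k)^3\ \sum_f\ \prod_{k=1}^nf(P_k)^9 $$
on $(E\smallsetminus\{O\})^n$ is identically zero for $d>n$.

\smallskip

Fix $Q$ and write $f=f_{d-1}+\sum_{i<d-1}c_if_i$, as in Lemma
\ref{RR}. Since $c^8=c^2$ in $\F_4$, we have
$$ f(P_k)^9=\Big(f_{d-1}(P_k)+\sum_ic_if_i(P_k)\Big)
\Big(f_{d-1}(P_k)^8+\sum_ic_i^2f_i(P_k)^8\Big). $$
The product over $k$ has $2n$ factors, $n$ of each kind. A monomial
survives the summation over $c$ only if the exponent of each $c_i$ is
a positive multiple of $3$. For this, each $c_i$ must be drawn from at
least two factors, and from one of each kind if there are only two.
Thus the sum over $f$ is zero when $d-1>n$. When $d-1=n$ it is a
product of two permanents. As the characteristic is $2$, this product
is $\Delta_Q^9$, where
$$ \Delta_Q=\det\big(f_i(P_k)\big)_{0\leq i<n,\ 1\leq k\leq n} $$
is formed with a basis of $L((Q)+(n-1)(O))$. We obtain
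\begin{equation}\label{PhiG}
\Phi_{n+1}=\sum_QG_Q^{\,3},\qquad
G_Q=\Delta_Q^3\prod_{k=1}^nl_Q(P_k).
\end{equation}

We regard $\Delta_Q$ as a function of $P_1$, the other points being
generic. It is a nonzero element of $L((Q)+(n-1)(O))$ which vanishes
at $P_2,\ldots,P_n$. By Abel's theorem its divisor is
$$ (P_2)+\cdots+(P_n)+(R_Q)-(Q)-(n-1)(O),\qquad
R_Q=Q\ominus P_2\ominus\cdots\ominus P_n . $$
Hence $G_Q/G_O$ has divisor $3(R_Q)-3(R_O)$ in the variable $P_1$. By
Lemma \ref{tangent}, so does $l_Q(P_1\oplus\cdots\oplus P_n)$. The
quotient of these two functions is therefore independent of $P_1$, and
by symmetry of all the $P_k$. Being defined over $\F_4$, it is a
constant in $\F_4^*$, and its cube is $1$. Now \eqref{PhiG} and
\eqref{cubes} give
$$ \Phi_{n+1}=G_O^{\,3}\sum_Ql_Q(P_1\oplus\cdots\oplus P_n)^3=0 . $$

\smallskip

The second assertion is an instance of Goss's trivial zeros, and can
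be checked directly. For $N\geq n$, formula \eqref{FI} gives
$$ Z(\pi^{-9u},9u)=\sum_Ql_Q^{\,3u}\sum_ff^{9u}, $$
with $f$ running over the monic elements of $L((Q)+N(O))$. Since
$c^9=1$ for the three elements $c\in\F_4^*$, the inner sum does not
change if we let $f$ run over the whole space. This space has
dimension $N+1>n$, so the sum vanishes by the same count of factors as
above.
\end{proof}

\medskip
\subsection{A Cantor set of exponents}\hfill\medskip

\begin{thm}\label{cantor}
Let $t_1<t_2<\cdots$ be any infinite sequence of powers of $16$. Put
$$ y_n=9\,(t_1+\cdots+t_n),\qquad y=\lim_{n\to\infty}y_n\in\Z_2 . $$
Then the slopes of the Newton polygon of $Z(x,y)$ are exactly
$y_1,y_2,y_3,\ldots$, each with multiplicity one. In particular, all
the zeros of $Z(x,y)$ are simple and lie in $\K_\infty$.
\end{thm}

\begin{proof}
Set $y_0=0$ and $V_d=y_1+\cdots+y_d$. One has $V_0=0<t_1$ and, for
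$d\geq 1$,
\begin{equation}\label{room}
V_d\leq9\left(\tfrac{16}{15}\right)^2t_d<16\,t_d\leq t_{d+1}.
\end{equation}
Moreover, if $t$ is a power of $2$ and $y'\equiv y''$ modulo $t$, then
\begin{equation}\label{congr}
S_d(y')\equiv S_d(y'')\pmod{\pi^t},
\end{equation}
because $\langle I\rangle^t\equiv1$ modulo $\pi^t$.

We show by induction on $n$ that $v(S_d(y_n))=V_d$ for
$0\leq d\leq n$. The case $n=0$ is clear. Let $n\geq1$. For $d<n$, the
claim follows from the inductive hypothesis, together with
\eqref{room} and \eqref{congr} for $t=t_n$. For $d=n$, Proposition
\ref{defect} gives
$$ S_n(y_n)=\sum_{d<n}S_d(y_n)\,\pi^{(n-d)y_n}. $$
The term of index $d$ has valuation $V_d+(n-d)y_n$. This equals $V_n$
for $d=n-1$, and it is larger for the other $d$. The induction is
complete.

Since $y\equiv y_d$ modulo $t_{d+1}$, a last application of
\eqref{room} and \eqref{congr} shows that $v(S_d(y))=V_d$ for all $d$.
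The differences $V_d-V_{d-1}=y_d$ are strictly increasing.
\end{proof}

\begin{remk}\label{size}
{\rm For these exponents, Lemma \ref{expansion} also determines the
valuations of the coefficients of the partial zeta functions. A
positive multiple of $3$ has at least two nonzero binary digits, so
every $m$-chain in $y$ satisfies $u_i\geq y_i$, and $(y_i)_{i\leq m}$
is itself a chain. Hence $v(S_{\fc,d}(y))=V_{d-1}$, for $d\geq1$ and
for each of the eight non-principal classes. Summation over the class
group thus raises the valuation by $y_d$, which tends to infinity.

Kramer-Miller and Upton expected that the slopes of a non-ordinary
curve would be those of the affine line, preceded by $g$ additional
ones (see the remark following their main theorem in \cite{KMU}). For
the exponents of Theorem \ref{cantor}, the additional slope is
absent.}
\end{remk}

\section{Questions and directions}

We end with some problems that the arguments above leave open.

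The restriction to prime fields in Theorem \ref{partialRH} is used to
find a single chain that minimizes all the $u_i$ at once. For general
$q$ there is no such chain, and the term of least valuation in
\eqref{carlitz} need not be unique. For example, take $q=4$, $m=2$,
$y=1+4+16+32+128+256$ and $(w_1,w_2)=(12,1)$. The minimum of
$w_1u_1+w_2u_2$ is then attained both at $(21,309)$ and at $(33,165)$,
and the two leading terms cancel. Sheats' theorem \cite{Sheats}
excludes such ties when all the jumps are equal to one. We do not know
whether the Riemann hypothesis holds for the special classes over an
arbitrary finite field.

In Theorem \ref{fullRH} the cyclicity of $P$ cannot simply be dropped
from the proof. The field $\K_\infty$ has only one purely inseparable
extension of each degree $p^k$, so the values attached to a non-cyclic
$p$-group are linearly dependent. One may ask whether a suitable
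cyclic quotient of $P$ can still be used to separate the classes.

Finally, Theorem \ref{cantor} shows that a proof of Goss's conjecture
for all curves will have to accommodate exponents at which the
cancellation between classes is unbounded. It would be of interest to
determine the curves for which such exponents form an uncountable set,
and in particular to know whether this can happen over a prime field.

\end{document}
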